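\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\Man}{\mathbf{Man}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}{\underline}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[lemma]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity for hyperbolic models]{A rigidity theorem for hyperbolic models of complex manifolds}
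\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the loop sheaves of a $\C$-invariant sheaf of spaces on complex manifolds are constant. This determines the hyperbolic models of Borghesi--Tomassini from their sheaves of components and ordinary topology, and extends a comparison of L\'arusson for Oka manifolds to all $\C$-connected sheaves. We also find a domain in $\C^3$ whose sheaf of components is not $\C$-invariant.
\end{abstract}

\subjclass[2020]{14F42 (32Q45, 32Q56, 18N60)}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $\Man$ be the category of complex manifolds and let $\D\subset\C$ be the open unit disc. Let $\Sh$ be the $\infty$-category of sheaves of spaces on $\Man$ for open covers. A manifold is an object of $\Sh$, and so is the constant sheaf $\ul K$ of a space $K$. The functor $K\mapsto \ul K$ has a left adjoint $\Pi$, which sends a manifold to its homotopy type.

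Both $\D$ and $\C$ can play the part that the affine line plays for Morel and Voevodsky \cite{MV}. The $\D$-invariant sheaves are the constant ones, so the first choice gives back topology. The second does not. Call $\sY\in\Sh$ \emph{hyperbolic} if $\sY(U)\to\sY(U\times\C)$ is an equivalence for all $U\in\Man$. A manifold is hyperbolic in this sense exactly when it is Brody hyperbolic. Every $\sX\in\Sh$ has a universal map $\sX\to L\sX$ to a hyperbolic sheaf, its \emph{hyperbolic model}. We put
\[\pi_0^{\C}(\sX)=\pi_0(L\sX),\qquad \pi_n^{\C}(\sX,x)=\pi_n(L\sX,x)\quad\text{for } n\geq 1,\ x\in\sX(\pt),\]
and we call $\sX$ \emph{$\C$-connected} if the sheaf $\pi_0^\C(\sX)$ is a point.

Borghesi and Tomassini \cite{BT} introduced these models, and proposed their homotopy groups as invariants that measure the failure of hyperbolicity. Their construction is transfinite and gives no description of $L\sX$. The problem is to find one. As far as we know, the only general answer for non-hyperbolic manifolds is the following, which is essentially due to L\'arusson \cite{Lar}.

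\begin{thm}\label{intro:oka}
For an Oka manifold $Y$, we have $LY\simeq\ul{\Pi Y}$.
\end{thm}

In the algebraic theory the higher homotopy sheaves carry much more than topology: they include the Milnor--Witt $K$-sheaves \cite{Mor}. We show that in the holomorphic theory they carry nothing more, for any $\sX$. Given a map $\sX\to Q$, let $\Pi_Q\sX\to Q$ be its \emph{fibrewise homotopy type}, obtained by contracting the discs in the fibres (see \S\ref{recollection}\eqref{localization}). Its fibre over a point $x$ of $Q$ is the constant sheaf with value $\Pi(\sX\times_Q x)$.

\begin{thm}[Theorems \ref{rigidity} and \ref{structure}]\label{intro:main}
\leavevmode
\begin{itemize}
\item[(1)] For a pointed hyperbolic sheaf $\sY$, the sheaf $\Omega\sY$ is constant.
\item[(2)] For $\sX\in\Sh$ and $Q=\pi_0^\C(\sX)$, we have $L\sX\simeq\Pi_Q\sX$ over $Q$.
\end{itemize}
\end{thm}

Thus the hyperbolic model is recovered from the quotient map $\sX\to\pi_0^\C(\sX)$ by topology alone. Here are some consequences.

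\begin{cor}[Corollaries \ref{groups} and \ref{connected}]\label{intro:cor}
\leavevmode
\begin{itemize}
\item[(1)] For $n\geq1$, the sheaf $\pi_n^\C(\sX,x)$ is constant. Its value is the $n$-th homotopy group of $\Pi(\sX\times_{\pi_0^\C(\sX)}x)$.
\item[(2)] If $\sX$ is $\C$-connected, then $L\sX\simeq\ul{\Pi\sX}$. In particular $L\Sigma\D$ is a point, although $L\D=\D$.
\item[(3)] A sheaf of groups whose $H^0$ and $H^1$ are $\C$-invariant is constant.
\end{itemize}
\end{cor}

The class in (2) contains all connected strongly dominable manifolds (Corollary \ref{dominable}), and it contains a domain in some $\C^n$ of every connected finite homotopy type (Proposition \ref{polyhedra}). These statements are the homotopical forms of two questions in Oka theory: whether strong dominability implies the Oka property (cf.\ \cite{FL}), and Gromov's question on the homotopy types of elliptic manifolds \cite[\S2.8]{Gro}. They do not answer those questions, since we do not prove that these manifolds are Oka.

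We do not compute $\pi_0^\C$ in general. It can behave badly. Morel conjectured that the algebraic $\pi_0^{\A^1}$ is $\A^1$-invariant \cite{Mor}, and Ayoub found motivic spaces for which it is not \cite{Ay23}. The holomorphic analogue fails for an explicit manifold.

\begin{thm}[Theorem \ref{components}]
There is a domain $X\subset\C^3$ such that $\pi_0^\C(X)$ is not $\C$-invariant.
\end{thm}

\medbreak

The proof of Theorem \ref{intro:main} starts from Kusakabe's theorem \cite{Kus} that the complement of a closed bidisc in $\C^2$ is Oka. We observe that this complement is $\C$-equivalent to the join of two punctured discs. Hence that join is topological, and we have to cancel one of its two factors. Multiplication of coordinates does so, but only after shrinking the disc:

\begin{prop}[Proposition \ref{weak}]
Let $m:\D\to\D$ be the map $z\mapsto z/4$. Then $L\Sigma m:L\Sigma\D\to L\Sigma\D$ is null-homotopic.
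\end{prop}

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{recollection} collects standard facts on $\Sh$ and its localizations.
\item Section \ref{oka} contains the input from Oka theory and the computation of the join.
\item Section \ref{weaksection} states the rigidity theorem, draws two corollaries, and proves its weak form.
\item Section \ref{endsection} removes the shrinking by passing to stalks.
\item Section \ref{models} proves Theorem \ref{intro:main}(2) and computes examples.
\item Section \ref{pi0} constructs the domain in $\C^3$, using Ahlfors' theorem on islands.
\end{itemize}

\subsection*{Conventions}
Manifolds are Hausdorff, second countable and of pure dimension. Limits and colimits in $\Sh$ are meant in the $\infty$-categorical sense, and $\pi_n$ of a sheaf is a homotopy sheaf. A connected space is nonempty. The disc $\D$ is pointed at $0$.

\section{Recollection on sheaves on complex manifolds}\label{recollection}

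We use the language of \cite{HTT}.

\begin{enumerate}
\item\label{stalks}
An object $\sX\in\Sh$ restricts to a sheaf on the topological space of each $T\in\Man$. Sheaves on $T$ are hypercomplete \cite[7.2.1.12, 7.2.3.6]{HTT}, so equivalences are detected on stalks. Every stalk of $\sX$ is one of the spaces
\[\sX_{(n)}=\varinjlim_{r\to0}\sX(r\D^n),\qquad n\geq0.\]
Stalks commute with colimits, with finite limits and with $\pi_i$.

\item\label{invariance}
If $\sF$ is a sheaf of spaces on the topological space $T$, then $\sF(T)\to(\pr^{-1}\sF)(T\times\mathbb{R}^k)$ is an equivalence \cite[\S A.2]{HA}.

\item\label{constant}
The constant sheaf is given by $\ul K(U)=\Map(\Pi U,K)$ \cite[\S\S A.3, A.4]{HA}. It is both $\D$-invariant and $\C$-invariant, and $K\mapsto\ul K$ is fully faithful. By \eqref{stalks}, a presheaf $\sF$ has constant sheafification if $\sF(\pt)\to\sF_{(n)}$ is an equivalence for all $n$. In particular the $\D$-invariant sheaves are the constant sheaves (cf.\ \cite{Ay10} for the stable version).

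\item\label{localization}
Let $I$ be $\C$ or $\D$, and let $\sB\in\Sh$. The \emph{$I$-equivalences over $\sB$} form the strongly saturated class in $\Sh_{/\sB}$ generated by the projections $U\times I\to U$, for all maps $U\to\sB$ with $U\in\Man$. An object $\sY\to\sB$ is \emph{$I$-local over $\sB$} if
\[\Map_\sB(U,\sY)\to\Map_\sB(U\times I,\sY)\]
is an equivalence for all $U\to\sB$. Every object of $\Sh_{/\sB}$ admits an $I$-equivalence to an $I$-local one, uniquely \cite[5.5.4.15]{HTT}. For $I=\D$ we denote this localization by $\Pi_\sB$. For $\sB=\pt$ we omit the words ``over $\sB$''. The two localizations are then $L$ and $\sX\mapsto\ul{\Pi\sX}$.

\item\label{basechange}
For any $\sX\to\sB$, the projection $\sX\times I\to\sX$ is an $I$-equivalence over $\sB$, because $\sX$ is a colimit of manifolds. Let $\sB'\to\sB$ be a map. The forgetful functor $\Sh_{/\sB'}\to\Sh_{/\sB}$ and the base change functor preserve colimits and such projections. Hence both preserve $I$-equivalences. By adjunction, base change also preserves $I$-local objects. So $\Pi_\sB$ commutes with base change.

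\item\label{CtoD}
Since $\C$ is an increasing union of discs, a $\C$-equivalence over $\sB$ is a $\D$-equivalence over $\sB$. In particular, if $L\sX$ is constant, then $L\sX\simeq\ul{\Pi\sX}$.

\item\label{homotopy}
For a map $H:U\times\C\to\sX$, the restrictions to $U\times\{0\}$ and $U\times\{1\}$ have the same class in $\pi_0^\C(\sX)(U)$. If $\sY$ is hyperbolic, then so is $\sY^U=\sY(U\times-)$.

\item
In \cite{BT} the site consists of complex spaces. Restriction to $\Man$ preserves colimits, products and hyperbolic sheaves, so it commutes with $L$. The two hyperbolic models therefore have the same sections over manifolds.
\end{enumerate}

We shall need two formal lemmas. Both are familiar in the algebraic theory (cf.\ \cite{MV} and \cite[\S3]{Hoy}).

\begin{lemma}\label{epi}
The map $\pi_0(\sX)\to\pi_0^\C(\sX)$ is an epimorphism of sheaves.
\end{lemma}
\begin{proof}
Let $\sF\subset L\sX$ be the image of $\sX$. A section of $\sF$ over $U\times\C$ is, as a section of $L\sX$, the pullback of its restriction to $U\times\{0\}$. That restriction lies in $\sF$, so $\sF$ is hyperbolic. By the universal property the identity of $L\sX$ factors through $\sF$. Hence $\sF=L\sX$.
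\end{proof}

\begin{lemma}\label{relative}
The map $\sX\to L\sX$ is a $\C$-equivalence over $L\sX$.
\end{lemma}
\begin{proof}
Let $\sX\to\sX'\to L\sX$ be the $\C$-localization over $L\sX$. As $\sX'$ is $\C$-local over a hyperbolic sheaf, it is hyperbolic. By \eqref{basechange}, $\sX\to\sX'$ is a $\C$-equivalence. So $\sX'\to L\sX$ is a $\C$-equivalence of hyperbolic sheaves, hence an equivalence.
\end{proof}

\section{Some lemmas on Oka manifolds}\label{oka}

We use the following two theorems.
\begin{itemize}
\item[(O1)] Let $Y$ be an Oka manifold, $S$ a Stein manifold and $S'\subset S$ a reduced closed analytic subvariety. A continuous map $S\to Y$ that is holomorphic on $S'$ is homotopic relative to $S'$ to a holomorphic map \cite[Th.\ 5.4.4]{For}.
\item[(O2)] For $n\geq2$, the complement of a compact polynomially convex subset of $\C^n$ is Oka \cite{Kus}.
\end{itemize}

The next lemma gives Theorem \ref{intro:oka} by \S\ref{recollection}\eqref{CtoD}. The proof is the one in \cite{Lar}, carried out with a parameter.

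\begin{lemma}\label{okaconstant}
If $Y$ is Oka, then $LY$ is constant.
\end{lemma}
\begin{proof}
Let $A_n=\{z\in\C^{n+1}\mid\sum z_i=1\}$, let $\Delta^n\subset A_n$ be the real simplex, and let $\partial A_n=\{z_0\cdots z_n=0\}$. For $U\in\Man$, let $S_n(U)$ be the set of holomorphic maps $U\times A_n\to Y$, and let $T_n(U)$ be the set of continuous maps $U\times\Delta^n\to Y$. The constant-path map $Y\to S_n$ is a $\C$-homotopy equivalence. So the map from $Y$ to the sheafification of $|S_\bullet|$ is a $\C$-equivalence (cf.\ \cite[\S2.3]{MV}). For a polydisc $U$, the map $T_\bullet(\pt)\to T_\bullet(U)$ is a weak equivalence. By \S\ref{recollection}\eqref{constant}, it is therefore enough to prove that restriction $S_\bullet(U)\to T_\bullet(U)$ is a weak equivalence for Stein $U$.

The divisor $\partial A_n$ has normal crossings. Hence compatible holomorphic maps on some of the components of $U\times\partial A_n$ glue to a holomorphic map on their union. A horn in $A_n$, that is, a union of all faces but one, is a retract of $A_n$. So a horn in $S_\bullet(U)$ extends continuously to $U\times A_n$, and then holomorphically by (O1). Thus $S_\bullet(U)$ is a Kan complex, as is $T_\bullet(U)$.

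Now take a holomorphic map $f:U\times\partial A_n\to Y$ and a continuous map $g:U\times\Delta^n\to Y$ that agree on $U\times\partial\Delta^n$. The inclusion $\partial\Delta^n\subset\partial A_n$ is a homotopy equivalence, since both spaces are covered by their faces with contractible intersections in the same pattern. So $\partial A_n\cup\Delta^n$ is a contractible subpolyhedron of $A_n$, and hence a retract. Extend $f\cup g$ continuously to $U\times A_n$ and apply (O1). We obtain a holomorphic extension of $f$ whose restriction to $U\times\Delta^n$ is homotopic to $g$ relative to $U\times\partial\Delta^n$. This lifting property, for all $n\geq0$, characterizes weak equivalences between Kan complexes.
\end{proof}

Put $P=\D\setminus\{-1/2\}$, pointed at $0$. The decomposition below imitates the equivalence $\A^2\setminus0\simeq\mathbb{G}_m*\mathbb{G}_m$ of \cite{MV}.

\begin{lemma}\label{join}
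The sheaf $L\Sigma(P\wedge P)$ is constant.
\end{lemma}
\begin{proof}
Let $E=\{s\in\C\mid|s|>1\}$. It is biholomorphic to a punctured disc, hence to $P$. We have an open cover
\[Y:=\C^2\setminus\overline{\D}^2=(E\times\C)\cup(\C\times E),\]
whose two members meet in $E\times E$. So $Y$ is the pushout in $\Sh$ of
\[E\times\C\longleftarrow E\times E\longrightarrow\C\times E.\]
The projections to $E$ give a $\C$-equivalence from $Y$ to the pushout of $E\leftarrow E\times E\to E$, which is the join $E*E$. The join of two pointed objects is naturally the suspension of their smash product. Hence $L\Sigma(P\wedge P)\simeq LY$. The closed bidisc is polynomially convex, so $Y$ is Oka by (O2). Now apply Lemma \ref{okaconstant}.
\end{proof}

\section{Weak rigidity}\label{weaksection}

\begin{thm}\label{rigidity}
Let $\sY$ be hyperbolic and let $y\in\sY(\pt)$. Then $\Omega_y\sY$ is constant.
\end{thm}

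The proof ends in \S\ref{endsection}. We first record two corollaries.

\begin{cor}\label{mono}
Let $\sY$ be hyperbolic and let $U\in\Man$. Then $\pr^*:\sY(U)\to\sY(U\times\D)$ is an equivalence onto a union of connected components.
\end{cor}
\begin{proof}
Restriction to $U\times\{0\}$ is a left inverse, so $\pr^*$ is injective on $\pi_0$. Let $y\in\sY(U)=\sY^U(\pt)$. On loop spaces at $y$, the map $\pr^*$ is
\[(\Omega_y\sY^U)(\pt)\to(\Omega_y\sY^U)(\D).\]
This is an equivalence by Theorem \ref{rigidity} for $\sY^U$.
\end{proof}

\begin{cor}\label{groups}
Let $G$ be a sheaf of groups on $\Man$. Assume that $H^i(U,G)\to H^i(U\times\C,G)$ is bijective for $i=0,1$ and all $U$. Then $G$ is constant.
\end{cor}
\begin{proof}
The pullback functor from $G$-torsors on $U$ to $G$-torsors on $U\times\C$ is essentially surjective by the case $i=1$. Full faithfulness can be checked locally on $U$, where it is the case $i=0$. So $BG$ is hyperbolic, and $G=\Omega BG$.
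\end{proof}

The weak form of the theorem concerns the pointed map $m:\D\to\D$, $m(z)=z/4$.

\begin{prop}\label{weak}
The composite $\Sigma\D\xrightarrow{\Sigma m}\Sigma\D\to L\Sigma\D$ is null-homotopic as a pointed map.
\end{prop}
\begin{proof}
The multiplication $P\times P\to\D$ is zero on $P\vee P$, so it induces a pointed map $\mu:P\wedge P\to\D$. For $z\in\D$ we have $z/2\in P$. So there is a pointed map
\[\iota:\D\to P\wedge P,\qquad z\mapsto(z/2,\,1/2).\]
We have $\mu\circ\iota=m$. Hence the composite in the statement factors as
\[\Sigma\D\longrightarrow L\Sigma(P\wedge P)\xrightarrow{L\Sigma\mu}L\Sigma\D.\]
By Lemma \ref{join}, the middle term is $\ul K$ for a pointed space $K$. The first arrow is then null-homotopic, because
\[\Map_*(\Sigma\D,\ul K)\simeq\Map_*(\Sigma\Pi\D,K)\]
is contractible.
\end{proof}

\section{End of the proof of the rigidity theorem}\label{endsection}

Let $\sY$ and $y$ be as in Theorem \ref{rigidity}, and put $\sG=\Omega_y\sY$. Homotopy groups of $\sG(U)$ are taken at the constant loop. They are groups in all degrees $i\geq0$.

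\begin{claim}\label{shrink}
For $U\in\Man$ and $i\geq0$, the maps $\id_U\times m$ and $\id_U\times0$ induce the same endomorphism of $\pi_i\sG(U\times\D)$.
\end{claim}
\begin{proof}
Point the hyperbolic sheaf $\sY^U$ by $y$. Then
\[F:=\Map_*(\Sigma\D,\sY^U)\]
is the homotopy fibre of the restriction $\sG(U\times\D)\to\sG(U\times\{0\})$. Since $\sY^U$ is hyperbolic, $F\simeq\Map_*(L\Sigma\D,\sY^U)$. So $m$ acts on $F$ by a null-homotopic map, by Proposition \ref{weak}.

Let $g\in\pi_i\sG(U\times\D)$ and put $g_0=(\id\times0)^*g$. The element $gg_0^{-1}$ restricts trivially to $U\times\{0\}$, so it comes from $\pi_iF$. It is therefore killed by $(\id\times m)^*$. As $(\id\times m)^*g_0=g_0$, we get $(\id\times m)^*g=g_0$.
\end{proof}

Apply Claim \ref{shrink} to each coordinate of $r\D^n$ in turn. It shows that any $g\in\pi_i\sG(r\D^n)$ agrees on $(r/4)\D^n$ with the pullback of its value at the origin. Hence
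\[\pi_i\sG(\pt)\to\pi_i\sG_{(n)}\]
is surjective. It is injective because evaluation at the origin is a left inverse. So $\sG(\pt)\to\sG_{(n)}$ is a map of loop spaces that is bijective on all $\pi_i$, hence an equivalence. By \S\ref{recollection}\eqref{constant}, the sheaf $\sG$ is constant. Theorem \ref{rigidity} is proved.

\section{Consequences for hyperbolic models}\label{models}

\begin{thm}\label{structure}
Let $\sX\in\Sh$ and $Q=\pi_0^\C(\sX)$. Then $\sX\to L\sX$ is a $\D$-equivalence over $Q$, and $L\sX$ is $\D$-local over $Q$. In other words, $L\sX\simeq\Pi_Q\sX$.
\end{thm}
\begin{proof}
The first assertion follows from Lemma \ref{relative} and \S\ref{recollection}\eqref{basechange}, \eqref{CtoD}.

For the second, put $\sB=L\sX$ and fix a map $U\to Q$. Let $\sF$ and $\sF'$ be the sheaves $V\mapsto\Map_Q(V,\sB)$ on the topological spaces $U$ and $U\times\D$. We must show that $\sF(U)\to\sF'(U\times\D)$ is an equivalence. By \S\ref{recollection}\eqref{invariance}, it suffices to show that $\pr^{-1}\sF\to\sF'$ is an equivalence, and we check this on the stalk at a point $(u,z)$.

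Since $Q=\pi_0(\sB)$, the stalk $\sF_u$ is one connected component of the stalk $\sB_u$. Likewise $\sF'_{(u,z)}$ is one connected component of $\sB_{(u,z)}$. The map $\sB_u\to\sB_{(u,z)}$ is the filtered colimit of the maps $\sB(V)\to\sB(V\times D)$, where $V$ is a neighbourhood of $u$ and $D$ is a disc centred at $z$. By Corollary \ref{mono}, each of these is an equivalence onto a union of components. So the colimit is one too, and it identifies $\sF_u$ with $\sF'_{(u,z)}$.
\end{proof}

\begin{cor}\label{connected}
Let $\sX\in\Sh$.
\begin{itemize}
\item[(1)] For $x\in\sX(\pt)$, let $\sX_x$ be the fibre of $\sX\to\pi_0^\C(\sX)$ through $x$. For $n\geq1$, the sheaf $\pi_n^\C(\sX,x)$ is constant with value $\pi_n(\Pi\sX_x,x)$.
\item[(2)] If $\sX$ is $\C$-connected, then $L\sX\simeq\ul{\Pi\sX}$. Thus $\Pi$ is an equivalence from connected hyperbolic sheaves to connected spaces.
\item[(3)] If $\sX$ is pointed, then $L\Sigma\sX\simeq\ul{\Sigma\Pi\sX}$.
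\end{itemize}
\end{cor}
\begin{proof}
By Theorem \ref{structure} and \S\ref{recollection}\eqref{basechange}, the fibre of $L\sX\to\pi_0(L\sX)$ through $x$ is $\ul{\Pi\sX_x}$. This gives (1) and (2). A suspension is connected, hence $\C$-connected by Lemma \ref{epi}. So (3) follows from (2).
\end{proof}

In particular, two $\C$-connected manifolds have equivalent hyperbolic models if and only if they are homotopy equivalent.

We turn to examples. Call a holomorphic map $f:X\to B$ of manifolds \emph{fibrewise dominable} if the following holds. For each $x\in X$ there are a neighbourhood $V$ of $f(x)$ and a holomorphic map $s:V\times\C^n\to X$ over $V$ that sends $(f(x),0)$ to $x$ and is submersive there. Such an $f$ is a submersion. For $B=\pt$, the condition says that $X$ is \emph{strongly dominable}. Kummer surfaces are examples \cite{FL}, and so are unions of Fatou--Bieberbach domains.

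\begin{cor}\label{dominable}
Let $f:X\to B$ be fibrewise dominable and surjective, with connected fibres. Assume that $B$ is Brody hyperbolic. Then $\pi_0^\C(X)=B$ and $LX\simeq\Pi_BX$. Hence $\pi_n^\C(X,x)$ is the $n$-th homotopy group of the fibre through $x$, for $n\geq1$.

In particular $LX\simeq\ul{\Pi X}$ for every connected strongly dominable $X$.
\end{cor}
\begin{proof}
Put $Q=\pi_0^\C(X)$ and let $c\in Q(X)$ be the class of the identity. Since $B$ is a hyperbolic sheaf of sets, $f$ factors as $X\to Q\to B$.

Given $x$, choose $s$ as above and put $\sigma=s(-,0)$. On a neighbourhood $W$ of $x$, the map $s$ has a section $w\mapsto(f(w),r(w))$. The homotopy
\[W\times\C\to X,\qquad(w,t)\mapsto s(f(w),t\,r(w))\]
shows that $c|_W=f^*[\sigma]$.

It follows that for $w\in W$, every local section of $f$ through $w$ has, near $f(w)$, the same class in $Q$ as $\sigma$. So the germ of this class depends only on $w$, and it is locally constant along the fibres of $f$. The fibres being connected, it depends only on $f(w)$. These germs are locally those of the sections $[\sigma]$, so they form a section $q\in Q(B)$ with $f^*q=c$.

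By Lemma \ref{epi}, $q:B\to Q$ is an epimorphism. Its composite with $Q\to B$ is the identity. Hence $Q=B$, and Theorem \ref{structure} and Corollary \ref{connected} apply.
\end{proof}

\begin{prop}\label{polyhedra}
Let $K$ be a connected finite simplicial complex with $N$ vertices. There is a $\C$-connected domain $X\subset\C^{N-1}$ with $LX\simeq\ul K$.
\end{prop}
\begin{proof}
Number the vertices $1,\dots,N$. For a set $\sigma$ of vertices put
\[X_\sigma=\Bigl\{z\in\C^N\Bigm|\sum z_i=N,\ \ |z_j|<1\text{ for }j\notin\sigma\Bigr\},\]
and let $X$ be the union of the $X_\sigma$ over the simplices of $K$. Each $X_\sigma$ is convex and open in the hyperplane $\sum z_i=N$. We have $X_\sigma\cap X_\tau=X_{\sigma\cap\tau}$, and $X_\sigma$ is empty exactly when $\sigma$ is. By the nerve theorem, $X$ is homotopy equivalent to $K$.

It remains to show that $X$ is $\C$-connected. Let $g:U\to X_\sigma$ be holomorphic and let $v\in\sigma$. Let $g'$ be obtained from $g$ by replacing the coordinates in $\sigma\setminus\{v\}$ by $0$ and adding them to the coordinate $v$. Then $g'$ takes values in $X_{\{v\}}$, and $(1-t)g+tg'$ takes values in $X_\sigma$ for all $t\in\C$. So $g$ and $g'$ have the same class in $\pi_0^\C(X)$.

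Repeat this step along an edge path that starts at $v$, visits all vertices and ends at the vertex $1$. Each step sets the coordinate of the vertex just left to $0$. The result is the constant map $(N,0,\dots,0)$. By Lemma \ref{epi}, $\pi_0^\C(X)$ is a point.
\end{proof}

\section{The sheaf of components of a domain in \texorpdfstring{$\C^3$}{C3}}\label{pi0}

Let $A_2=\{p\in\C^3\mid p_0+p_1+p_2=1\}$, let $\zeta$ be a primitive cube root of unity, and define a continuous function on $A_2$ by
\[h(p)=\frac{|p_0|+|p_1|\zeta+|p_2|\zeta^2}{|p_0|+|p_1|+|p_2|}.\]
Its values lie in the closed triangle with vertices $1,\zeta,\zeta^2$. Put
\[X=\{(z,p)\in\C\times A_2\mid z\neq h(p),\ \ z\neq h(p)+5\}.\]
This is a domain in $\C\times A_2\simeq\C^3$.

\begin{thm}\label{components}
The map $\pi_0^\C(X)(\pt)\to\pi_0^\C(X)(\C)$ is not surjective.
\end{thm}

As in \cite{Ay23}, we detect components by an auxiliary local object built from a cohomology theory. We use Ahlfors' theorem on islands in the following form \cite{Ahl}, \cite{Ber}: if $D_1,D_2\subset\C$ are open discs with disjoint closures and $f$ is a nonconstant entire function, then $f^{-1}(D_1)$ or $f^{-1}(D_2)$ has a bounded component.

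Take $D_1=\{|z|<2\}$ and $D_2=D_1+5$. Let $\sA_k$ be the extension by zero to $\C$ of the constant sheaf $\Z$ on $D_k$, and let
\[\alpha_k\in H^2(\C,\sA_k)=H^2_c(D_k,\Z)\]
be the orientation class. Let $\sG$ be the gerbe on the topological space $\C$ with band $\sA_1\oplus\sA_2$ and class $(\alpha_1,\alpha_2)$. Define $\sY\in\Sh$ by
\[\sY(T)=\coprod_{f}\Gamma(T,f^{-1}\sG),\]
where $f$ runs over the holomorphic functions on $T$. The summand of $f$ is nonempty if and only if $f^*\alpha_1$ and $f^*\alpha_2$ both vanish. Since $\sG$ has connected stalks, $\pi_0(\sY)$ is the sheaf represented by $\C$.

\begin{lemma}\label{gerbe}
The sheaf $\sY$ is hyperbolic.
\end{lemma}
\begin{proof}
Let $f$ be a nonconstant entire function. Choose $k$ and a bounded component $W$ of $f^{-1}(D_k)$. The extension by zero of $\Z$ from $W$ is a direct summand of $f^{-1}\sA_k$, and its second cohomology is $H^2_c(W,\Z)$. The map $W\to D_k$ is proper and has positive degree. So $f^*\alpha_k$ has a nonzero component in this summand.

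Therefore, if a function $f$ on $U\times\C$ has a nonempty summand in $\sY(U\times\C)$, it is constant on every line $\{u\}\times\C$. Thus $f=f_0\circ\pr$ for a holomorphic function $f_0$ on $U$. By \S\ref{recollection}\eqref{invariance}, the summands of $f_0$ and of $f$ are equivalent.
\end{proof}

\begin{lemma}\label{lift}
The coordinate $z:X\to\C$ lifts to a map $X\to\sY$.
\end{lemma}
\begin{proof}
Put $M=\C\times A_2$. By \S\ref{recollection}\eqref{invariance}, restriction to a line $\C\times\{p\}$ identifies $H^2(M,z^{-1}\sA_1)$ with $H^2_c(D_1,\Z)$. The graph $\Gamma=\{z=h(p)\}$ is closed in $M$ and contained in $D_1\times A_2$. The homeomorphism $(z,p)\mapsto(z-h(p),p)$ provides a Thom class in
\[H^2_\Gamma(M,\Z)=H^2_\Gamma(M,z^{-1}\sA_1).\]
Its restriction to $\C\times\{p\}$ is the class of the point $h(p)\in D_1$. So its image in $H^2(M,z^{-1}\sA_1)$ is $z^*\alpha_1$. Hence $z^*\alpha_1$ vanishes on $M\setminus\Gamma$, which contains $X$. The same argument with $h+5$ treats $\alpha_2$.
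\end{proof}

\begin{proof}[Proof of Theorem \ref{components}]
By Lemmas \ref{gerbe} and \ref{lift}, the coordinate $z$ factors through a map of sheaves $\bar z:\pi_0^\C(X)\to\C$. We construct $\gamma\in\pi_0^\C(X)(\C)$ with $\bar z(\gamma)=\id_\C$. Such a $\gamma$ cannot come from a point. It is a ghost homotopy in the sense of \cite{BHS}.

Let $e_0,e_1,e_2$ be the vertices of $A_2$, and let $\ell_{ij}$ be the complex line through $e_i$ and $e_j$. Then $h(e_i)=\zeta^i$, and $h(\ell_{ij})$ is the side $[\zeta^i,\zeta^j]$ of the triangle. The open sets $V_i=\C\setminus\{\zeta^i,\zeta^i+5\}$ cover $\C$ and carry the sections
\[\sigma_i:V_i\to X,\qquad z\mapsto(z,e_i).\]
If $z_0$ lies neither on $[\zeta^i,\zeta^j]$ nor on its translate by $5$, then $V\times\ell_{ij}\subset X$ for a neighbourhood $V$ of $z_0$. In that case $\sigma_i$ and $\sigma_j$ have the same class in $\pi_0^\C(X)(V)$.

Now let $z_0\in V_i\cap V_j$ be arbitrary, with $i\neq j$. The triangle and its translate are disjoint, and there are two edge paths from $\zeta^i$ to $\zeta^j$, which meet only at their ends. So for one of these paths, $z_0$ lies neither on the path nor on its translate. Applying the previous paragraph to each edge of that path, we find that $\sigma_i$ and $\sigma_j$ have the same class near $z_0$. Hence the classes of the $\sigma_i$ glue to a section $\gamma$ over $\C$. Since $z\circ\sigma_i$ is the inclusion of $V_i$, we have $\bar z(\gamma)=\id_\C$.
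\end{proof}

\begin{thebibliography}{BHS}

\bibitem[Ahl]{Ahl} L. Ahlfors, \emph{Zur Theorie der \"Uberlagerungsfl\"achen}, Acta Math. 65 (1935), 157--194.

\bibitem[Ay1]{Ay10} J. Ayoub, \emph{Note sur les op\'erations de Grothendieck et la r\'ealisation de Betti}, J. Inst. Math. Jussieu 9 (2010), 225--263.

\bibitem[Ay2]{Ay23} J. Ayoub, \emph{Counterexamples to F. Morel's conjecture on $\pi_0^{\A^1}$}, C. R. Math. Acad. Sci. Paris 361 (2023), 1087--1090.

\bibitem[BHS]{BHS} C. Balwe, A. Hogadi and A. Sawant, \emph{$\A^1$-connected components of schemes}, Adv. Math. 282 (2015), 335--361.

\bibitem[Ber]{Ber} W. Bergweiler, \emph{A new proof of the Ahlfors five islands theorem}, J. Anal. Math. 76 (1998), 337--347.

\bibitem[BT]{BT} S. Borghesi and G. Tomassini, \emph{Extended hyperbolicity}, Ann. Mat. Pura Appl. 191 (2012), 261--284.

\bibitem[For]{For} F. Forstneri\v{c}, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

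\bibitem[FL]{FL} F. Forstneri\v{c} and F. L\'arusson, \emph{Holomorphic flexibility properties of compact complex surfaces}, Int. Math. Res. Not. (2014), 3714--3734.

\bibitem[Gro]{Gro} M. Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. 2 (1989), 851--897.

\bibitem[Hoy]{Hoy} M. Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. 305 (2017), 197--279.

\bibitem[Kus]{Kus} Y. Kusakabe, \emph{Oka properties of complements of holomorphically convex sets}, Ann. of Math. 199 (2024), 899--917.

\bibitem[L\'ar]{Lar} F. L\'arusson, \emph{Affine simplices in Oka manifolds}, Doc. Math. 14 (2009), 691--697.

\bibitem[HTT]{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mor]{Mor} F. Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

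\bibitem[MV]{MV} F. Morel and V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. Inst. Hautes \'Etudes Sci. 90 (1999), 45--143.

\end{thebibliography}

\end{document}
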